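# A short self-contained proof of Bär's theorem on nodal sets of Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär proved that the zero set of a nontrivial solution of a generalized Dirac equation on a connected $n$-manifold is countably $(n-2)$-rectifiable, and discrete if $n=2$. His proof uses Aronszajn's unique continuation theorem, Malgrange's preparation theorem and resultants. We give a proof that uses none of these. Zeros of finite order are handled in a few lines by the implicit function theorem. Zeros of infinite order are excluded by a first-order integration by parts.

## 1. Introduction

Let $M$ be a smooth Riemannian $n$-manifold without boundary, and let $S$ be a Dirac bundle over $M$ with Dirac operator $D=\sum_i e_i\cdot\nabla_{e_i}$. In particular, Clifford multiplication by a tangent vector $\xi$ is skew-symmetric and has square $-|\xi|^2$. We regard Hermitian bundles as real bundles.

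**Theorem.** *Let $M$ be connected, and let $s\not\equiv0$ be a smooth section of $S$ such that, locally, $|Ds|\le C|s|$ for some constant $C$. Then $Z=s^{-1}(0)$ is contained in a countable union of smooth submanifolds of codimension two. In particular, $Z$ is countably $(n-2)$-rectifiable and has Hausdorff dimension at most $n-2$. If $n=2$, then $Z$ is discrete. If $n=1$, it is empty.*

If $h$ is a smooth endomorphism field, solutions of $(D+h)s=0$ are smooth and satisfy this inequality. So the theorem contains the Main Theorem of Bär [2] in full.

### Previous proofs

- **Bär [2]** excludes zeros of infinite order by applying Aronszajn's theorem [1] to the squared equation. He then uses Malgrange's theorem to replace the components of $s$ by polynomials in one variable. He shows that a suitable resultant vanishes to finite order, applies Malgrange's theorem again, and uses the piecewise Lipschitz dependence of roots on coefficients.
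- **Bär [3]** extends this method to finite-order zeros of semilinear first-order elliptic systems. He obtains a covering by smooth submanifolds and a bound on the Hausdorff density.
- **Borrelli and Wu [6]**, following Borrelli, Malchiodi and Wu [5], treat the spin Dirac operator with nonsmooth nonlinearities. Their dimension bound uses expansions of the Green function and ideas of Caffarelli and Friedman [7]. Their proof of rectifiability also uses an almost monotone frequency function and a stratification by blow-ups.

### What is new

The contribution is the proof, which has two independent parts.

1. Section 2 replaces everything in [2] after the appeal to Aronszajn's theorem. It uses only Taylor's formula and the implicit function theorem. A reader who accepts unique continuation, as [2] and [3] do, needs nothing else.
2. Section 3 proves the required unique continuation directly, without squaring $D$. It uses only the Gauss lemma and integration by parts.

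The proof therefore depends on none of the references. It does not recover the density bound of [3] or the results for nonsmooth solutions in [6], which go beyond the theorem of [2].

### Sources of the ideas

Sorting zeros by their order and applying the implicit function theorem to derivatives is classical for scalar second-order equations; see Hardt and Simon [10]. Gerner [9, Lemma 3.1] does this for Beltrami fields in dimension three, where he excludes a Jacobian of rank one. For spinors, the rank observation appears at simple zeros in [5]. The point of Section 2 is that ellipticity alone excludes rank one, at every order and in every dimension, and that the same identity gives discreteness on surfaces.

Section 3 follows Carleman's method with a convexified weight. The splitting into radial and angular parts is familiar from the Euclidean Dirac operator; see De Carli and Ōkaji [8] and Kalf and Yamada [11]. A first-order proof of *weak* unique continuation on manifolds is given in [4, Chapter 8].

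### Notation

Fix $p\in M$, coordinates $x$ centred at $p$, and a local orthonormal frame of $S$. Sections become $\mathbb R^N$-valued functions. Let $\gamma_j(x)$ be the matrix of Clifford multiplication by $\operatorname{grad}x_j$. Then

$$
\gamma_j^{\mathsf T}=-\gamma_j,\qquad \gamma_i\gamma_j+\gamma_j\gamma_i=-2g^{ij}. \tag{1}
$$

In particular, $\sum_j\xi_j\gamma_j$ is invertible for every $\xi\in\mathbb R^n\setminus\{0\}$. Put

$$
r=|x|,\qquad P=\sum_j\gamma_j(x)\,\partial_j,\qquad P_0=\sum_j\gamma_j(0)\,\partial_j .
$$

Since $D-P$ has order zero, near $0$ we have

$$
|Ps|\le C|s|. \tag{2}
$$

The *order* of $s$ at a point is the least $k\in\{0,1,\dots,\infty\}$ such that some $k$-th derivative of $s$ is nonzero there, with $k=\infty$ if all derivatives vanish. It does not depend on the coordinates or the frame. Let $Z_k$ be the set of points of order $k$.

## 2. Zeros of finite order

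Let $p\in Z_k$ with $1\le k<\infty$. Then $s=O(r^k)$ and $ds=O(r^{k-1})$. By (2),

$$
P_0s=Ps+O(r\,|ds|)=O(r^k).
$$

So the derivatives of order $k-1$ of the smooth function $P_0s$ vanish at $0$:

$$
\sum_j\gamma_j(0)\,\partial_j\partial^\alpha s(0)=0\qquad\text{whenever }|\alpha|=k-1. \tag{3}
$$

**Lemma 1.** *Near $p$, the set $Z_k$ lies in a smooth submanifold of codimension two.*

*Proof.* Choose $\alpha$ with $|\alpha|=k-1$ such that $f=\partial^\alpha s$ has $df(0)\ne0$. Suppose that $df(0)$ has rank one. Then $\partial_jf(0)=\xi_jw$ for some nonzero $\xi\in\mathbb R^n$ and $w\in\mathbb R^N$, and (3) reads

$$
\Big(\sum_j\xi_j\gamma_j(0)\Big)w=0.
$$

This is impossible, because the matrix is invertible. Hence two components of $f$ have independent differentials at $0$. By the implicit function theorem, their common zero set is a smooth submanifold of codimension two near $0$. By the definition of order, $f$ vanishes on $Z_k$. ∎

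**Lemma 2.** *If $n=2$, then $p$ is an isolated point of $Z$.*

*Proof.* Suppose that $y_m\ne0$ are zeros of $s$ with $y_m\to0$. After passing to a subsequence and rotating the coordinates, we may assume that $y_m/|y_m|\to(1,0)$. Taylor's formula gives

$$
\partial_1^ks(0)=k!\,\lim_{m\to\infty}|y_m|^{-k}s(y_m)=0 .
$$

By (3), for $0\le j<k$,

$$
\gamma_2(0)\,\partial_1^{k-j-1}\partial_2^{j+1}s(0)=-\gamma_1(0)\,\partial_1^{k-j}\partial_2^{j}s(0).
$$

Since $\gamma_2(0)$ is invertible, induction on $j$ shows that all $k$-th derivatives of $s$ vanish at $0$. This contradicts $p\in Z_k$. ∎

**Proof of the theorem.** By Proposition 4 below, $Z_\infty$ is empty, so $Z=\bigcup_{1\le k<\infty}Z_k$. By Lemma 1 and second countability, countably many submanifolds of codimension two cover $Z$.

Each of these is a countable union of images of closed balls in $\mathbb R^{n-2}$ under Lipschitz maps $\Phi$. Thus $Z$ is the countable union of the sets $\Phi(\Phi^{-1}(Z))$, which is countable $(n-2)$-rectifiability as defined in [2]. The bound on the Hausdorff dimension follows.

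For $n=2$, Lemma 2 gives discreteness. For $n=1$, two differentials cannot be independent, so the proof of Lemma 1 shows that $Z$ is empty. ∎

**Remark.** Lemmas 1 and 2 use only (2) and the injectivity of $\sum_j\xi_j\gamma_j$ for real $\xi\neq0$. They therefore hold for every first-order system with smooth coefficients and injective symbol. In particular, they also reprove the rectifiability and discreteness assertions of the Main Theorem of [3].

## 3. There are no zeros of infinite order

Now let $x$ be normal coordinates at $p$. Fix $R\le1$ such that the coordinates and the frame are defined, and (2) holds, on a neighbourhood of the closed ball $\overline B_R$. We have $g^{ij}(0)=\delta_{ij}$, and the Gauss lemma gives $\sum_i g^{ij}x_i=x_j$. By (1), the skew-symmetric matrix $c=\sum_i x_i\gamma_i$ satisfies

$$
c\gamma_j+\gamma_jc=-2x_j,\qquad c^2=-r^2,\qquad |cw|=r|w|\quad(w\in\mathbb R^N). \tag{4}
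$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm with respect to Lebesgue measure $dx$.

Let $\mathcal F_\rho$ be the space of functions in $C_c^\infty(B_\rho,\mathbb R^N)$ that vanish to infinite order at $0$. It is preserved by differential operators with smooth coefficients, and by multiplication by $r^a$ and $e^{ar}$ for every real $a$. So all integrals below converge, and integration by parts produces no boundary terms.

**Lemma 3.** *There is $K\ge1/R$ such that, for all $\tau\ge1$ and $u\in\mathcal F_{1/K}$,*

$$
\tau\,\|r^{1/2}Wu\|^2\le\|r\,WPu\|^2,\qquad\text{where } W=W(r)=r^{-\tau}e^{K\tau r}.
$$

*Proof.* We choose $K$ at the end. Constants $C$ are independent of $K$, $\tau$ and $u$. Put

$$
v=Wu,\qquad X=\|r^{1/2}v\|,\qquad Y=\|r\,WPu\|,\qquad \psi=-\frac{rW'}{W}=\tau(1-Kr).
$$

On $B_{1/K}$ we have $r\le 1$ and $0\le\psi\le\tau$. The product rule gives

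$$
WPu=Pv+\psi\,r^{-2}cv. \tag{5}
$$

*Step 1: radial and angular parts.* Define

$$
E=\sum_jx_j\partial_j,\qquad a_j=\tfrac12[\gamma_j,c],\qquad b=\tfrac12\sum_j\partial_ja_j,\qquad A=\sum_ja_j\partial_j+b .
$$

The matrices $a_j$ and $b$ are skew-symmetric. Hence the formal adjoint of $A$ is $\sum_ja_j\partial_j+2b-b=A$.

By (4), $-c\gamma_j=x_j+a_j$, so $-cP=E+A-b$. Multiplying (5) by $-c$ gives

$$
(E+A+\psi)v=-c\,WPu+bv. \tag{6}
$$

Since $c(0)=0$ and $\partial_jc(0)=\gamma_j(0)$, we have $a_j(0)=0$ and $b(0)=\frac14\sum_j[\gamma_j(0),\gamma_j(0)]=0$. By Taylor's formula, $b$ and $Eb$ are $O(r)$, and $Ea_j-a_j=O(r^2)$. As $[E,A]=\sum_j(Ea_j-a_j)\partial_j+(Eb)$, it follows that

$$
|[E,A]v|\le C\,(r^2|dv|+r|v|). \tag{7}
$$

*Step 2: integration by parts.* Write $E+A+\psi=T+H$, where $T=E+\frac n2$ is skew-symmetric and $H=A+\psi-\frac n2$ is symmetric. Since $[\psi,E]=-r\psi'=K\tau r$,

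$$
\|(T+H)v\|^2\ \ge\ 2(Tv,Hv)=([H,T]v,v)=K\tau X^2-([E,A]v,v).
$$

We bound the left side by (6) and the last term by (7). This gives

$$
K\tau X^2\le (Y+CX)^2+C\big(\|r^{3/2}dv\|+X\big)X. \tag{8}
$$

*Step 3: the gradient term.* The operator $P_0$ is symmetric and $P_0^2=-\sum_j\partial_j^2$. So for $f\in\mathcal F_{1/K}$,

$$
\|df\|=\|P_0f\|\le\|Pf\|+CK^{-1}\|df\|.
$$

Thus there is $K_0\ge1/R$ such that $\|df\|\le2\|Pf\|$ whenever $K\ge K_0$. Apply this to $f=r^{3/2}v$. By (4) and (5), $|Pv|\le|WPu|+\tau r^{-1}|v|$. Therefore

$$
\|r^{3/2}dv\|\le2\|r^{3/2}Pv\|+CX\le 2Y+C\tau X .
$$

Inserting this into (8), and using $\tau\ge1$, we get

$$
K\tau X^2\le C_1\,(Y^2+\tau X^2),
$$

with $C_1$ independent of $K$, $\tau$ and $u$. The choice $K=\max(K_0,2C_1)$ yields $\tau X^2\le Y^2$. ∎

**Proposition 4.** *Under the hypotheses of the theorem, $Z_\infty$ is empty.*

*Proof.* Suppose that $p\in Z_\infty$. Let $\rho=1/K$, with $K$ as in Lemma 3. Choose $\chi\in C_c^\infty(B_\rho)$ equal to $1$ on $B_{\rho/2}$. Then $u=\chi s$ lies in $\mathcal F_\rho$, and by (2),

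$$
|Pu|\le C|u|+C\,\mathbf 1_{\{\rho/2\le r\le\rho\}}.
$$

The weight $W$ is decreasing on $(0,\rho]$, and $r\le1$. So Lemma 3 gives

$$
\tau\,\|r^{1/2}Wu\|^2\le C_2\,\|r^{1/2}Wu\|^2+C_2\,W(\rho/2)^2,
$$

with $C_2$ independent of $\tau$. On $B_{\rho/2}$ we have $u=s$ and $W\ge W(\rho/2)$. Hence, for $\tau>\max(1,C_2)$,

$$
(\tau-C_2)\int_{B_{\rho/2}}r\,|s|^2\,dx\le C_2 .
$$

Letting $\tau\to\infty$ shows that $s=0$ on $B_{\rho/2}$.

Thus $Z_\infty$ is open. It is also closed, by continuity of the derivatives of $s$. Since $M$ is connected and $s\not\equiv0$, it is empty. ∎
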